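# Butterflies and morphisms of ring-like stacks: a proof by one adjunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldrovandi proved that morphisms between ring-like stacks (stacks of Ann-categories) are classified by butterflies between the crossed bimodules presenting them. We give a short proof over an arbitrary site. Its only input from the theory of stacks is the universal property of stackification.

## 1. Introduction

The main result of [A] is the following. The terms are defined in §2.

**Theorem** ([A, §5]). *Let $\mathcal S$ and $\mathcal R$ be ring-like stacks on a site $\mathsf C$, presented by crossed bimodules $S_\bullet=(N\to S)$ and $R_\bullet=(M\to R)$. Then the groupoid of morphisms is equivalent to the groupoid of butterflies:*
$$\mathrm{Hom}(\mathcal S,\mathcal R)\simeq \mathsf B(S_\bullet,R_\bullet).$$
*The same holds for their stack versions, whose fibres over $U$ are these groupoids formed on $\mathsf C/U$.*

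### Previous work

Butterflies are due to Noohi, who proved the analogous theorem for 2-groups [N, Theorem 8.4]. Aldrovandi and Noohi extended it to group-like stacks [AN, §4]. They construct one functor by a fibre product and another by torsors of equivariant liftings, and show that the two are quasi-inverse.

The proof in [A] imports that equivalence for the additive structures. It then uses an explicit product of torsors to make one functor multiplicative, and checks the ring and butterfly identities for the other. Several verifications are left to the reader.

Abbad, Mantovani, Metere and Vitale [AMMV] showed that butterflies in a suitable semi-abelian category form a bicategory of fractions. Their theorem concerns a localization of internal groupoids rather than morphisms of stacks.

The most economical treatment I know for rings is Drinfeld's [D, Theorem 4.5.5]. It proves a variant for commutative rings, without a site, with ring groupoids defined through a Lawvere theory. It passes through several equivalent models of strict ring groupoids and a 2-category of admissible correspondences. The comparison with monoids in Picard groupoids, the kind of definition used in [A], is stated there but not proved.

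### What is new

The theorem is Aldrovandi's, and the contribution here is the proof. We show that the sheaf of isomorphisms between two morphisms is a ring with a simple universal property (Lemma 1). It follows that the fibre-product functor has a left adjoint, and *an adjunction between groupoids is an equivalence*. As a result:

- The additive theorem of [AN] is neither cited nor reproved separately.
- No torsors, cocycles, calculus of fractions or comparisons of models occur.
- No explicit quasi-inverse is built, and neither composite has to be computed.
- One computation gives all seven ring laws, and another gives all four butterfly identities.

The fibre product comes from [AN, A]. Regarding a butterfly as a crossed module $N\times M\to E$ is Noohi's idea, and it also underlies Drinfeld's admissible correspondences. Lemma 2 is standard, but we prove it.

The whole proof is in §§3–4. Section 5, which the Theorem does not need, applies the same lemmas to composition and to the existence of presentations.

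## 2. Definitions

Rings and modules are sheaves on $\mathsf C$. Rings are associative and unital, and need not be commutative. Groupoids carrying ring operations are fibred over $\mathsf C$, and functors, natural transformations and products of them are taken over $\mathsf C$. Formulas refer to local sections and commute with restriction.

### Ring-like stacks

Consider the three *operations* $\omega\in\{+,\cdot,1\}$, of arities $2,2,0$, and the seven *laws*
$$(x+y)+z=x+(y+z),\qquad x+y=y+x,$$
$$x(y+z)=xy+xz,\qquad (x+y)z=xz+yz,$$
$$(xy)z=x(yz),\qquad 1x=x,\qquad x1=x.$$
A set with such operations is a ring exactly when these laws hold and every equation $a+x=b$ has a solution. Indeed, a nonempty commutative semigroup with this last property is a group.

A *ring-like stack* $\mathcal R$ is a monoid in the monoidal 2-category of strictly commutative Picard stacks [A, §1]. Maps out of a tensor product of Picard stacks are biadditive functors. So $\mathcal R$ has:

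- a functor $\omega:\mathcal R^n\to\mathcal R$ for each operation;
- a natural isomorphism $c:\tau\Rightarrow\tau'$, called a constraint, for each law $\tau=\tau'$.

Each translation $y\mapsto x+y$ is an equivalence of its fibre. The constraints satisfy coherence axioms, which the proof of the Theorem does not use.

A *morphism* $f$ is a functor with natural isomorphisms $f_\omega:f(\omega(x))\to\omega(fx)$, where $x$ denotes a tuple. These extend to all terms $\tau$: put $f_\tau=\mathrm{id}$ if $\tau$ is a variable, and
$$f_{\omega(\tau_1,\dots,\tau_n)}=\omega(f_{\tau_1},\dots,f_{\tau_n})\circ f_\omega .$$
For each law $\tau=\tau'$ one requires
$$c\circ f_\tau=f_{\tau'}\circ f(c).\tag{1}$$
This is the usual definition, written uniformly. For the first row of laws, (1) says that $f$ is additive. For the second, it says that $f_\cdot$ is an isomorphism of biadditive functors. For the third, it gives the axioms of a morphism of monoids. Additive functors preserve zero canonically, so zero needs no separate datum.

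A *2-morphism* $\theta:f\Rightarrow g$ is a natural isomorphism such that, for each operation,
$$g_\omega\circ\theta_{\omega(x)}=\omega(\theta_x)\circ f_\omega.\tag{2}$$
We write $\mathrm{Iso}(f,g)$ for the set of these. The same definitions apply to fibred groupoids with operations and constraints that are not stacks.

### Presentations

A *crossed bimodule* consists of a ring $A$ and a map of $A$-bimodules $\partial:K\to A$ with $(\partial k)k'=k(\partial k')$. Its groupoid $[K\to A]$ has objects $a\in A$ and arrows $(a,k):a\to a+\partial k$, composed by adding the $k$'s. The operations on arrows are
$$(a,k)+(a',k')=(a+a',\,k+k'),\qquad (a,k)(a',k')=(aa',\,ak'+ka'+k\,\partial k').\tag{3}$$
All its constraints are identities.

A *local equivalence* is a fully faithful, locally essentially surjective functor. A *presentation* of $\mathcal R$ is a morphism $[M\to R]\to\mathcal R$ that is a local equivalence. In other words, it identifies $\mathcal R$ with the ring-like stack associated to $[M\to R]$.

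We use the universal property of stackification [G, II.2.1], which involves no algebraic structure:

> **(U)** Let $w:\mathcal X\to\mathcal Y$ be a local equivalence from a fibred groupoid to a stack. For every stack $\mathcal Z$, composition with $w$ is an equivalence from functors $\mathcal Y\to\mathcal Z$ to functors $\mathcal X\to\mathcal Z$.

### Butterflies

A *butterfly* from $S_\bullet$ to $R_\bullet$ is a ring $E$ with ring homomorphisms $\pi:E\to S$, $\jmath:E\to R$ and additive maps $\kappa:N\to E$, $\iota:M\to E$, subject to two conditions.

**(B1)** We have $\pi\kappa=\partial$, $\jmath\iota=\partial$, $\jmath\kappa=0$, $\pi\iota=0$, and
$$\iota(m\,\jmath e)=\iota(m)e,\quad \iota(\jmath e\,m)=e\,\iota(m),\quad \kappa(n\,\pi e)=\kappa(n)e,\quad \kappa(\pi e\,n)=e\,\kappa(n).$$

**(B2)** The sequence $0\to M\xrightarrow{\iota}E\xrightarrow{\pi}S\to0$ is exact.

Morphisms of butterflies are ring homomorphisms commuting with the four maps. They are invertible by the five lemma, so butterflies form a groupoid $\mathsf B=\mathsf B(S_\bullet,R_\bullet)$.

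Define a *lift* of a crossed bimodule $\partial:K\to A$ to be a factorization
$$K\xrightarrow{\ d\ }E\xrightarrow{\ u\ }A$$
of $\partial$, where $u$ is a ring homomorphism and $d$ is a map of $E$-bimodules. Here $E$ acts on $K$ through $u$. Maps of lifts are ring homomorphisms commuting with $d$ and $u$.

For any lift, $d$ is itself a crossed bimodule. The rule $(e,k)\mapsto(ue,k)$ is a morphism $u:[K\to E]\to[K\to A]$ with all $u_\omega$ identities.

Put $u=(\pi,\jmath)$ and $d(n,m)=\kappa n+\iota m$. Then (B1) says exactly that $E$ is a lift of the product crossed bimodule $N\times M\to S\times R$. Thus **$\mathsf B$ is the full subcategory of those lifts that satisfy (B2).**

## 3. Two lemmas

**Lemma 1.** *Let $f,g:[K\to A]\to\mathcal R$ be morphisms to a ring-like stack. The sheaf*
$$I=\{(a,\varphi)\;:\;a\in A,\ \varphi:fa\to ga\}$$
*is a lift of $K\to A$, with $u(a,\varphi)=a$ and*
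$$(a,\varphi)+dk=\bigl(a+\partial k,\ g(a,k)\circ\varphi\circ f(a,k)^{-1}\bigr).\tag{4}$$
*For every lift $E$, the formula $h(e)=(ue,\theta_e)$ gives a bijection between maps of lifts $h:E\to I$ and 2-morphisms $\theta:fu\Rightarrow gu$ on $[K\to E]$.*

*Proof.* The presheaf $I$ is a sheaf because sections of $A$ and arrows of $\mathcal R$ glue.

*Step 1: the ring structure.* For a tuple $e$ of elements $e_i=(a_i,\varphi_i)$, define
$$\omega(e)=\bigl(\omega(a),\ g_\omega^{-1}\circ\omega(\varphi)\circ f_\omega\bigr).\tag{5}$$
By induction, the same formula holds with any term $\tau$ in place of $\omega$.

Let $\tau=\tau'$ be a law. The constraints of $[K\to A]$ are identities, so (1) gives $f_{\tau'}=c\circ f_\tau$ and $g_{\tau'}=c\circ g_\tau$. By naturality of $c$,
$$g_{\tau'}^{-1}\circ\tau'(\varphi)\circ f_{\tau'}
=g_\tau^{-1}\circ c^{-1}\circ\tau'(\varphi)\circ c\circ f_\tau
=g_\tau^{-1}\circ\tau(\varphi)\circ f_\tau .$$
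So all seven laws hold in $I$.

The equation $(a,\varphi)+(b,\psi)=(a',\varphi')$ says that $b=a'-a$ and $\varphi+\psi=g_+\circ\varphi'\circ f_+^{-1}$. It can be solved for $\psi$, because $\varphi+\psi=(\varphi+\mathrm{id})\circ(\mathrm{id}+\psi)$ and translation by $fa$ is fully faithful. Hence $I$ is a ring, and $u$ is a homomorphism.

*Step 2: the map $d$.* For $e=(a,\varphi)$ and an arrow $\alpha:a\to b$, put
$$\alpha_*e=\bigl(b,\ g(\alpha)\circ\varphi\circ f(\alpha)^{-1}\bigr).$$
For tuples $\alpha$ and $e$ we have $\omega(\alpha_*e)=\omega(\alpha)_*\,\omega(e)$. Indeed, naturality of $f_\omega$ and $g_\omega$ gives
$$g_\omega^{-1}\circ\omega(g\alpha)\circ\omega(\varphi)\circ\omega(f\alpha)^{-1}\circ f_\omega
=g(\omega\alpha)\circ g_\omega^{-1}\circ\omega(\varphi)\circ f_\omega\circ f(\omega\alpha)^{-1}.$$
Write $e^k=(ue,k)_*e$, so that $e^0=e$. By (3), the identity just proved reads
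$$e^k+e'^{\,k'}=(e+e')^{k+k'},\qquad e^k\,e'^{\,k'}=(ee')^{ek'+ke'+k\,\partial k'}.$$
Define $dk=0^k$, so that $ud=\partial$. Setting two of $e,k,e',k'$ equal to zero gives
$$dk+dk'=d(k+k'),\qquad e+dk=e^k,\qquad e\,dk=d(ek),\qquad (dk)\,e=d(ke).$$
Thus $I$ is a lift and (4) holds.

*Step 3: the universal property.* A map of sheaves $h:E\to I$ over $A$ is the same as a family of arrows $\theta_e:f(ue)\to g(ue)$ compatible with restriction. By (5), $h$ is a ring homomorphism exactly when $\theta$ satisfies (2). By (4), $\theta$ is natural for the arrow $(e,k)$ exactly when $h(e+dk)=h(e)+dk$. For additive $h$, this says that $h$ commutes with $d$. ∎

**Lemma 2.** *Let $\mathcal S,\mathcal R$ be ring-like stacks, and let $w:\mathcal X\to\mathcal S$ be a morphism that is a local equivalence. Then $F\mapsto Fw$ is an equivalence $\mathrm{Hom}(\mathcal S,\mathcal R)\to\mathrm{Hom}(\mathcal X,\mathcal R)$.*

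*Proof.* Each $w^n:\mathcal X^n\to\mathcal S^n$ is a local equivalence. By (U), natural transformations between functors $\mathcal S^n\to\mathcal R$ can therefore be defined, and compared, after restriction along $w^n$.

Let $f:\mathcal X\to\mathcal R$ be a morphism. By (U), after replacing $f$ by an isomorphic morphism, its underlying functor is $Fw$ for some functor $F$. Define $F_\omega$ by requiring $f_\omega=F_\omega\circ F(w_\omega)$, which is the rule for composing morphisms. Naturality and induction give $f_\tau=F_\tau\circ F(w_\tau)$ for all terms. Condition (1) for $f$ and for $w$ now gives
$$c\circ F_\tau\circ F(w_\tau)=F_{\tau'}\circ F\bigl(w_{\tau'}\circ w(c)\bigr)=F_{\tau'}\circ F(c)\circ F(w_\tau).$$
Cancelling $F(w_\tau)$ shows that $F$ satisfies (1) after restriction, hence everywhere. This proves essential surjectivity.

A 2-morphism $Fw\Rightarrow F'w$ extends uniquely to a natural transformation $\eta:F\Rightarrow F'$. By naturality of $\eta$, condition (2) for $\eta w$ is the restriction of condition (2) for $\eta$, composed with $F(w_\omega)$. So $\eta$ is a 2-morphism. This proves full faithfulness. ∎

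## 4. Proof of the Theorem

Let $p:[N\to S]\to\mathcal S$ and $q:[M\to R]\to\mathcal R$ be the presentations. Put $K=N\times M$ and $A=S\times R$, so that $[K\to A]=[N\to S]\times[M\to R]$.

**A morphism gives a butterfly.** Given $F:\mathcal S\to\mathcal R$, apply Lemma 1 to $f=q\,\mathrm{pr}_2$ and $g=Fp\,\mathrm{pr}_1$. We obtain the lift
$$\Psi F=\{(s,r,\varphi)\;:\;\varphi:qr\to Fps\}.$$
Its projection to $S$ is an epimorphism of sheaves, because $q$ is locally essentially surjective. By (4),
$$(s,r,\varphi)+\iota m=\bigl(s,\ r+\partial m,\ \varphi\circ q(r,m)^{-1}\bigr).$$
Since $q$ is fully faithful, two triples with the same $s$ differ by $\iota m$ for a unique $m$. So (B2) holds, and $\Psi F$ is a butterfly.

**A butterfly gives another presentation of $\mathcal S$.** For a butterfly $E$, put
$$P_E=p\,\mathrm{pr}_1u:[K\to E]\to\mathcal S,\qquad J_E=q\,\mathrm{pr}_2u:[K\to E]\to\mathcal R.$$
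The functor $\mathrm{pr}_1u$ is locally surjective on objects, because $\pi$ is an epimorphism. It is also fully faithful. Indeed, if $\pi e'=\pi e+\partial n$, then (B2) gives a unique $m$ with $e'=e+\kappa n+\iota m$. Hence $P_E$ is a local equivalence.

**The adjunction.** Lemma 1 gives a bijection
$$\mathrm{Hom}_{\mathsf B}(E,\Psi F)\cong\mathrm{Iso}(J_E,FP_E).\tag{6}$$
For $\eta:F\Rightarrow F'$, put $\Psi\eta(s,r,\varphi)=(s,r,\eta_{ps}\circ\varphi)$. This is a map of butterflies: taking $E=\Psi F$, it corresponds under (6) to $(\eta P_E)\circ\theta$, where $\theta$ corresponds to $\mathrm{id}_E$. So $\Psi$ is a functor, and (6) is natural in $F$.

By Lemma 2, there is a morphism $F_E:\mathcal S\to\mathcal R$ with $F_EP_E\cong J_E$. Using (6) and Lemma 2 again, we get
$$\mathrm{Hom}_{\mathsf B}(E,\Psi F)\cong\mathrm{Iso}(F_EP_E,FP_E)\cong\mathrm{Iso}(F_E,F),$$
naturally in $F$. Thus $\Psi$ has a left adjoint $E\mapsto F_E$. Both categories are groupoids, so the unit and counit are invertible. Hence $\Psi$ is an equivalence.

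**The stack version.** The construction of $\Psi$ commutes with restriction, so it defines a morphism between the stack versions. The result just proved, applied to each site $\mathsf C/U$, shows that this morphism is an equivalence on every fibre. It is therefore an equivalence. ∎

*Remark.* The proof also covers algebras and linear morphisms over a commutative ring $\Lambda$ on $\mathsf C$. Add multiplication by local sections of $\Lambda$ to the operations, and the algebra identities to the laws. Step 2 of Lemma 1 then also gives $\lambda\,dk=d(\lambda k)$. In Lemma 2, apply (U) to $\Lambda^m\times\mathcal X^n\to\Lambda^m\times\mathcal S^n$.

## 5. Complements

Together with the Theorem, the next two statements recover the equivalence in [A, §6] between the 2-category of ring-like stacks and the bicategory of crossed bimodules and butterflies.

### 5.1. The functor $\Psi$ respects composition

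Let $\mathcal T$ be presented by $L\to T$, and let $G:\mathcal T\to\mathcal S$ and $F:\mathcal S\to\mathcal R$ be morphisms. The composite of the butterflies $\Psi G$ and $\Psi F$ is by definition
$$(\Psi G\times_S\Psi F)/\{(\iota n,\kappa n):n\in N\},$$
with structure maps induced by the four outer ones. Consider
$$\mu:\Psi G\times_S\Psi F\to\Psi(FG),\qquad \bigl((t,s,\psi),(s,r,\varphi)\bigr)\mapsto\bigl(t,r,F(\psi)\circ\varphi\bigr).$$
By (5) and naturality of $F_\omega$, this is a ring homomorphism over $T\times R$.

By (4), adding $(\iota n,\kappa n)$ replaces $\psi$ by $\psi\circ p(s,n)^{-1}$ and $\varphi$ by $Fp(s,n)\circ\varphi$. This leaves the value of $\mu$ unchanged. Again by (4), adding $(\kappa l,\iota m)$ adds $\kappa l+\iota m$ to the value of $\mu$.

So $\mu$ induces a map of butterflies from the composite to $\Psi(FG)$, necessarily an isomorphism. Its formula is natural in $F$ and $G$. It is associative, since for three morphisms both bracketings give $FG(\chi)\circ F(\psi)\circ\varphi$. The butterflies $\Psi(\mathrm{id})$ serve as identities. ∎

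### 5.2. Every ring-like stack has a presentation

As usual, $\mathsf C$ is small and the fibres of $\mathcal R$ are essentially small. We cover $\mathcal R$ by a free ring, as in [A, §3]. This step does use the coherence axioms, through Mac Lane's coherence theorem [M, VII.2] and the following lemma of Deligne [De, 1.4.3]:

> For a set $W$ and a strictly commutative Picard groupoid $\mathcal P$, restriction from additive functors $\mathbb Z[W]\to\mathcal P$ to $W$-indexed families of objects is an equivalence.

Additive functors again form such a Picard groupoid. So, by induction, the same holds for $n$-additive functors on $\mathbb Z[W]^n$ and $W^n$-indexed families. By full faithfulness, these extensions are compatible with restriction when $W$ is a presheaf and $\mathcal P$ is a Picard stack.

*A ring covering $\mathcal R$.* Choose a coproduct $X$ of representable presheaves with an essentially surjective functor $X\to\mathcal R$. Let $W$ be the presheaf of free monoids on $X$. By Mac Lane's theorem, all formal diagrams of associativity and unit constraints commute. So left-bracketed products define a functor $f:W\to\mathcal R$, with isomorphisms $f_\cdot$ and $f_1$ satisfying (1) for the three multiplicative laws.

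By Deligne's lemma, $f$ extends to an additive functor on $\mathbb Z[W]$, and $f_\cdot$ extends to an isomorphism of biadditive functors. This gives (1) for the first four laws. For the last three, the two sides of (1) are maps of $n$-additive functors, with $n=3$ or $1$, that agree on $W^n$. Hence they are equal, and $f$ is a morphism.

Let $R$ be the sheafification of $\mathbb Z[W]$. The maps $\mathbb Z[W]^n\to R^n$ are stackifications, so they satisfy the conclusion of (U). The proof of Lemma 2 therefore extends $f$ to a morphism $f:R\to\mathcal R$, which is still essentially surjective.

*The crossed bimodule.* Apply Lemma 1 to $f\,\mathrm{pr}_1$ and $f\,\mathrm{pr}_2$ on $[0\to R\times R]$. The triples $(a,b,\varphi:fa\to fb)$ form a ring. They are also the arrows of a groupoid $\mathcal X$ with objects $R$. By (5), source, target, identities and composition are ring homomorphisms. By (5) again, $(a,b,\varphi)\mapsto\varphi$ extends $f$ to a morphism $\mathcal X\to\mathcal R$, which is a local equivalence by construction.

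Identify each $a\in R$ with its identity arrow. Let $M$ be the ideal of arrows with source $0$, and let $\partial:M\to R$ be the target map, a map of $R$-bimodules. For composable arrows $x,y$ meeting at $b$, additivity of composition gives
$$y\circ x=\bigl((y-b)\circ0\bigr)+(b\circ x)=x+y-b.$$
For $m,m'\in M$, multiplicativity of composition gives
$$(m-\partial m)\,m'=\bigl(0\circ(m-\partial m)\bigr)\,(m'\circ0)=0\circ 0=0,$$
and symmetrically $m\,(m'-\partial m')=0$. Thus $(\partial m)m'=mm'=m(\partial m')$. So $M\to R$ is a crossed bimodule, and $(a,m)\mapsto a+m$ identifies $[M\to R]$, with its operations (3), with $\mathcal X$. ∎
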